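\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Newton}{\mathrm{Newton}}
\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}

\title[Flagged Weyl modules are saturated in every finite type]{Dual characters of flagged Weyl modules are saturated in every finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

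\begin{document}

\begin{abstract}
We show that for every complex reductive group, the support of the dual character of a flagged Weyl module is the set of all lattice points in a Minkowski sum of Demazure polytopes. For $\mathrm{GL}_n$ this contains a theorem of Fink, M\'esz\'aros and St.~Dizier. The case of one column proves the conjecture of Besson, Jeralds and Kiers that Demazure characters are saturated, which was open in types $E_7$ and $E_8$. We also disprove two natural strengthenings: saturation fails in affine type, and for $\mathrm{GL}_n$ the normalized dual character need not be Lorentzian. The latter answers a question of Huh, Matherne, M\'esz\'aros and St.~Dizier.
\end{abstract}

\maketitle

\section{Introduction}

Flagged Weyl modules are representations of a Borel subgroup whose dual characters include the Schubert and key polynomials. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} proved that every such dual character is \emph{saturated}: each lattice point of its Newton polytope occurs as an exponent. They also identified the polytope as a Minkowski sum of Schubert matroid polytopes, and so settled several conjectures of Monical, Tokcan and Yong \cite{MTY}.

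In type $A$, saturation has since been established for double Schubert polynomials \cite{CCMM}, for Grothendieck polynomials and their double versions \cite{NW,CR}, and for Bruhat interval polytopes \cite{Ye}. Less is known for other groups, where the integrality properties of matroid polytopes are not available. Besson, Jeralds and Kiers \cite{BJK} proved that Demazure characters are saturated in the classical types and, by computer, in types $F_4$ and $G_2$. They conjectured the same for type $E$. In \cite{BJK2} they report a verification for $E_6$, and list $E_7$, $E_8$ and a uniform proof as open.

Our main result, Theorem~\ref{thm:main}, extends the theorem of \cite{FMS} to every reductive group and to diagrams whose columns are arbitrary weights. It also shows that saturation survives restriction to the center of any standard Levi subgroup. Diagrams with one column give the conjecture of \cite{BJK}. Diagrams with several columns give an integer decomposition property for Minkowski sums of Demazure polytopes, which to our knowledge is new outside type $A$. The proof treats all types at once. Its core is Theorem~\ref{thm:submodules}: the dimension vectors of the submodules of \emph{any} module over a Dynkin preprojective algebra form a saturated set.

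One would like to go further in two ways. The first is to allow Kac--Moody groups. The second is to control the coefficients: Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} asked whether normalized dual characters of flagged Weyl modules for $\mathrm{GL}_n$ are Lorentzian. This is true for Schubert and key polynomials by work of Nguyen-Dang and Wang \cite{NW}, and for the diagrams treated in \cite{PLS}. We show that both extensions are false. The coefficients need not even be log-concave along root directions.

After the background in Section~\ref{sec:bg}, we study submodules in Section~\ref{sec:sub}, deduce the main theorem in Section~\ref{sec:main}, and give the counterexamples in Section~\ref{sec:false}.

\section{Background}\label{sec:bg}

Here we fix notation for root systems, Demazure modules, flagged Weyl modules and preprojective algebras.

\subsection{Root systems and saturated sets}
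Let $G$ be a connected complex reductive group with Borel subgroup $B$, maximal torus $T\subseteq B$, root system $\Phi$, simple roots $\alpha_i$ $(i\in I)$, root lattice $Q$ and Weyl group $W$. Order $Q$ by comparing coefficients of simple roots, and write $\N=\{0,1,2,\ldots\}$. Fix a $W$-invariant inner product $(\cdot,\cdot)$ on $\R Q$ that is integral on $Q$.

For $J\subseteq I$, let $Q_J$ and $W_J$ be generated by the $\alpha_j$ and the $s_j$ with $j\in J$. Let $\rho_J$ be the sum (not the half-sum) of the positive roots in $Q_J$. Then $(\alpha_j,\rho_J)$ equals $(\alpha_j,\alpha_j)$ for $j\in J$ and is nonpositive otherwise. Hence for $J\subseteq K\subseteq I$,
\begin{equation}\label{eq:rho}
(\alpha_j,\rho_K-\rho_J)=0\ \text{ for } j\in J,\qquad (\alpha_j,\rho_K-\rho_J)>0\ \text{ for } j\in K\setminus J.
\end{equation}

\begin{definition}
A subset $X$ of a coset of $Q$ is \newword{saturated} if it contains every point of that coset lying in $\Conv(X)$.
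\end{definition}

The \newword{support} of a character $\chi=\sum c_\mu e^\mu$ is $\supp(\chi)=\{\mu:\,c_\mu\ne0\}$, and its \newword{Newton polytope} is the convex hull of the support. A \newword{generalized $\Phi$-permutahedron} is a polytope whose support function is linear on each Weyl chamber \cite{ACEP}. This class is closed under Minkowski sums.

\subsection{Demazure modules}
Write a weight $\gamma$ as $w\lambda$, with $\lambda$ dominant and $w\in W$. Let $v_\gamma$ be a vector of weight $\gamma$ in the irreducible $G$-module of highest weight $\lambda$. The \newword{Demazure module} $V_\gamma$ is the $B$-submodule generated by $v_\gamma$. The convex hull of its set of weights $\wt(V_\gamma)$ is the \newword{Demazure polytope}
\[P_\gamma=\Conv\{u\lambda:\,u\le w\},\]
and this is a generalized $\Phi$-permutahedron \cite{BJK,NS}.

For a set of weights $X$, let $\D_iX$ be the union over $\mu\in X$ of the strings of points of $\mu+\mathbb Z\alpha_i$ lying weakly between $\mu$ and $s_i\mu$. Suppose $V$ is a $B$-submodule of a $G$-module, and $V'$ is generated from $V$ by the $\mathfrak{sl}_2$ attached to $\alpha_i$. The weights of $V'$ form unbroken $s_i$-symmetric strings. Since $V'=\sum_{k\ge 0} f_i^kV$, the top of each string is a weight of $V$. Thus $\wt(V')=\D_i\wt(V)$. Demazure modules are built by iterating this operation \cite[Chapter 8]{Kumar}, so for a reduced word $w=s_{i_1}\cdots s_{i_r}$,
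\begin{equation}\label{eq:dem}
\wt(V_{w\lambda})=\D_{i_1}\cdots\D_{i_r}\{\lambda\}.
\end{equation}

\subsection{Diagrams and flagged Weyl modules}

\begin{definition}
A \newword{diagram} for $G$ is a finite list of weights $D=(\gamma_1,\ldots,\gamma_k)$, called its columns. Its \newword{flagged Weyl module} is
\[\mathcal M_D=\mathrm{Span}_\C\Big\{b\mapsto\prod_{j=1}^k\varphi_j(b\,v_{\gamma_j}):\ \varphi_j\in V_{\gamma_j}^*\Big\}\subseteq\C[B],\]
with $B$ acting by left translation. Its \newword{dual character} $\chi_D$ is the character of $\mathcal M_D^*$.
\end{definition}

Equivalently, $\chi_D$ is the character of the $B$-module generated by $v_{\gamma_1}\otimes\cdots\otimes v_{\gamma_k}$.

Take $G=\mathrm{GL}_n$, and let $\gamma_j$ be the indicator vector of a set $D_j\subseteq[n]$. Then $\mathcal M_D$ is spanned by products of minors of the generic upper-triangular matrix $Y=(y_{pq})$, where the $j$th minor has column set $D_j$. The exponent of $x_p$ in $\chi_D$ records the degree in row $p$ of $Y$. This is the module used in \cite{Magyar,FMS}, and $P_{\gamma_j}$ is the Schubert matroid polytope of $D_j$.

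The first step of \cite{FMS} works for any $G$. If the $\varphi_j$ are nonzero weight vectors, then each factor $\varphi_j(b\,v_{\gamma_j})$ is a nonzero weight vector in the domain $\C[B]$, and so is their product. Therefore
\begin{equation}\label{eq:sumset}
\supp(\chi_D)=\wt(V_{\gamma_1})+\cdots+\wt(V_{\gamma_k}).
\end{equation}

\subsection{Preprojective modules}
We handle multiple bonds by folding, as in \cite[Section 14.1]{Lusztig}. Choose a disjoint union $\Gamma$ of $ADE$ Dynkin graphs, with an automorphism $\sigma$ whose orbits are identified with the elements of $I$. We require that no edge lie inside an orbit, and that for $j\ne i$, each vertex of the orbit $i$ have $-\langle\alpha_j,\alpha_i^\vee\rangle$ neighbors in the orbit $j$. In simply-laced types $\sigma$ is the identity. Types $B_n,C_n,F_4,G_2$ come from $A_{2n-1},D_{n+1},E_6,D_4$.

\begin{definition}
A \newword{module} $M$ consists of finite-dimensional complex vector spaces $M_a$ for the vertices $a$ of $\Gamma$, maps $x_{ba}:M_a\to M_b$ for adjacent vertices $a\sim b$, and isomorphisms $\sigma:M_a\to M_{\sigma a}$ compatible with these maps, such that $\sum_{b\sim a}x_{ab}x_{ba}=0$ for all $a$. Submodules are required to be $\sigma$-stable. We set
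\[\dim M=\sum_{i\in I}m_i\alpha_i\quad(m_i=\dim M_a\text{ for } a\in i),\qquad S(M)=\{\dim N:\,N\subseteq M\}.\]
\end{definition}

Taking $\sigma$ to be the identity throughout gives the modules over the preprojective algebra of $\Gamma$. The usual signs in the relations can be scaled away because $\Gamma$ is a forest. The polytope $\Conv\, S(M)$ is the Harder--Narasimhan polytope of \cite{BKT}. Intersecting a submodule of $M\oplus M'$ with $M$ and projecting it to $M'$ shows that
\begin{equation}\label{eq:directsum}
S(M\oplus M')=S(M)+S(M').
\end{equation}

An \newword{$i$-space} is a finite-dimensional vector space graded by the vertices $a\in i$, with an automorphism $\sigma$ taking the piece at $a$ to the piece at $\sigma a$. Its \newword{rank} is the common dimension of the pieces. Subspaces and maps of $i$-spaces are understood to respect the grading and $\sigma$. An eigenvector of $\sigma^{|i|}$ in one piece generates a subspace of rank one. Consequently every intermediate rank occurs between two nested $i$-spaces.

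A module $M$ gives $i$-spaces $M_i=\bigoplus_{a\in i}M_a$ and $\widetilde M_i=\bigoplus_{a\in i}\bigoplus_{b\sim a}M_b$. The maps $x$ assemble into
\[M_i\xrightarrow{\ \out_i\ }\widetilde M_i\xrightarrow{\ \inn_i\ }M_i,\qquad \inn_i\,\out_i=0,\]
and we have
\begin{equation}\label{eq:pairing}
\langle\dim M,\alpha_i^\vee\rangle=2\rk M_i-\rk\widetilde M_i.
\end{equation}

Fix $i$. Consider families $(N_j)_{j\ne i}$ of subspaces $N_j\subseteq M_j$ that are stable under the maps between vertices outside $i$. Such a family determines a subspace $\widetilde N\subseteq\widetilde M_i$. Call it \newword{admissible} if $\out_i\inn_i(\widetilde N)\subseteq\widetilde N$. A submodule of $M$ is the same as an admissible family together with a subspace $N_i$ satisfying
\begin{equation}\label{eq:between}
\inn_i(\widetilde N)\subseteq N_i\subseteq\out_i^{-1}(\widetilde N).
\end{equation}
Suppose we replace $(M_i,\inn_i,\out_i)$ by $(M_i',\inn_i',\out_i')$, where
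\begin{equation}\label{eq:modify}
\inn_i'\,\out_i'=0,\qquad \out_i'\,\inn_i'=\out_i\,\inn_i.
\end{equation}
The relations at vertices outside $i$ involve the replaced maps only through $\out_i\inn_i$. So the result is again a module, and it has the same admissible families.

\section{Dimension Vectors of Submodules}\label{sec:sub}

Let $\F$ be the collection of all sets $q+S(M)$, with $q\in Q$ and $M$ a module. Each $S\in\F$ has a least element $0_S$ and a greatest element $1_S$, and we put $m_S=1_S-0_S$. Say that $S$ has a \newword{top step} at $i$ if $1_S-\alpha_i\in S$, and a \newword{bottom step} at $i$ if $0_S+\alpha_i\in S$.

The next lemma contains everything about modules that this section needs. Part (e) uses the reflection functor of \cite{BK}.

\begin{lemma}\label{lem:axioms}
Let $S\in\F$ and $i\in I$.
\begin{enumerate}
\item[(a)] $-S\in\F$.
\item[(b)] If $(m_S,\alpha_i)>0$, then $S$ has a top step or a bottom step at $i$.
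\item[(c)] Every element of $S$ lies on a chain in $S$ from $0_S$ to $1_S$ whose consecutive differences are simple roots.
\item[(d)] If $S$ has a top step at $i$, there is $S'\in\F$ with $m_{S'}=m_S-\alpha_i$ and $S'\subseteq S\subseteq S'+\{0,\alpha_i\}$. For a bottom step, the same holds with $\{0,-\alpha_i\}$ in place of $\{0,\alpha_i\}$.
\item[(e)] There is $S'\in\F$ with $S'+\N\alpha_i=s_iS+\N\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $S=S(M)$.

(a) The dual module satisfies $S(M^*)=\dim M-S(M)$.

(b) If $\out_i$ is injective and $\inn_i$ is surjective, then $\rk\widetilde M_i\ge2\rk M_i$, so $(m_S,\alpha_i)\le0$ by \eqref{eq:pairing}. Otherwise $M$ has a submodule or a quotient of dimension $\alpha_i$.

(c) A nonzero module of dimension $m$ has $(m,m)>0$, so $(m,\alpha_j)>0$ for some $j$. By (b), the dimension of every simple module is therefore a simple root. Now take a composition series through a given submodule.

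(d) Let $M'\subseteq M$ have dimension $\dim M-\alpha_i$. For each submodule $N$, the dimension of $N\cap M'$ is $\dim N$ or $\dim N-\alpha_i$. So $S'=S(M')$ works. The second statement follows by (a).

(e) Let $M_i'$ be the cokernel of $\out_i$. Let $\inn_i'$ be the projection, and let $\out_i'$ be induced by $\out_i\inn_i$. Then \eqref{eq:modify} holds, and we obtain a module $M'$. Put $\kappa=\rk\ker(\out_i)$.

Fix an admissible family, and let $r=\rk(\widetilde N\cap\operatorname{im}\out_i)$. By \eqref{eq:between}, its largest extension $N^+\subseteq M$ has rank $\kappa+r$ at $i$. Its smallest extension $N^-\subseteq M'$ has rank $\rk\widetilde N-r$ at $i$. By \eqref{eq:pairing},
\[\dim N^-=s_i(\dim N^+)+\kappa\alpha_i.\]
Taking the union over all admissible families gives
\[S(M')+\N\alpha_i=s_i(S(M)-\N\alpha_i)+\kappa\alpha_i.\]
So $S'=S(M')-\kappa\alpha_i$ works.
\end{proof}

\begin{lemma}\label{lem:half}
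Let $X\subseteq Q$, $J\subseteq I$, $i\notin J$ and $K=J\cup\{i\}$. If $X+Q_J$ and $X+Q_K$ are saturated, then so are $X+Q_J+\N\alpha_i$ and $X+Q_J-\N\alpha_i$.
\end{lemma}

\begin{proof}
By symmetry it is enough to treat the first set. Suppose $d\in Q$ and $p\in\Conv(X)$ satisfy $d-p\in\R Q_J+\R_{\ge0}\alpha_i$. Since $X+Q_K$ is saturated, $d-x\in Q_K$ for some $x\in X$. If the coefficient of $\alpha_i$ in $d-x$ is nonnegative, we are done. If it is negative, some point $p'$ of the segment from $p$ to $x$ has $d-p'\in\R Q_J$. Then $d\in\Conv(X+Q_J)$, so $d\in X+Q_J$.
\end{proof}

The case $J=\emptyset$ of the following theorem is the one we want most, but the induction needs every $J$. For comparison, Fei \cite{Fei} proved the analogue of the case $J=\emptyset$ for rigid representations of acyclic quivers.

\begin{theorem}\label{thm:submodules}
For every $S\in\F$ and $J\subseteq I$, the set $S+Q_J$ is saturated. In particular, for every module $M$, each point of $Q\cap\Conv\, S(M)$ is the dimension vector of a submodule of $M$.
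\end{theorem}

\begin{proof}
Put $h_J(x)=(x,\rho_I-\rho_J)$. By \eqref{eq:rho}, $h_J(m_S)$ is a nonnegative integer, and it vanishes only if $m_S\in Q_J$. In that case $S+Q_J$ is a single coset of $Q_J$ and there is nothing to prove. This covers $J=I$.

We induct first on $|I\setminus J|$. For fixed $|J|$ we induct on $h_J(m_S)$, over all pairs $(S,J)$ at once. Assume $h_J(m_S)>0$.

\smallskip
\noindent\emph{Step 1: choosing a direction.}
Applying Lemma~\ref{lem:axioms}(d) at an index $j\in J$ shrinks $S$ without changing $S+Q_J$ or $h_J(m_S)$. So we may assume that $S$ has no top or bottom step in $J$. Write $m=m_S=\sum m_i\alpha_i$, and let a bar denote orthogonal projection onto $Q_J^\perp$. Since
\[\sum_{i\notin J}m_i(m,\bar\alpha_i)=(\bar m,\bar m)>0,\]
there is $i\notin J$ with $(m,\bar\alpha_i)>0$. Put $K=J\cup\{i\}$ and $\eta=\rho_K-\rho_J$. By \eqref{eq:rho}, $\eta$ is a positive multiple of $\bar\alpha_i$, so
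\begin{equation}\label{eq:positive}
(m,\eta)>0.
\end{equation}
Since $\eta$ is a nonnegative combination of the $\alpha_k$ with $k\in K$, some $k\in K$ has $(m,\alpha_k)>0$. By Lemma~\ref{lem:axioms}(b), $S$ has a top or bottom step at $k$, which forces $k=i$. Replacing $S$ by $-S$ if necessary, we assume that $S$ has a top step at $i$.

\smallskip
\noindent\emph{Step 2: the set $S+H$ is saturated, where $H=Q_J-\N\alpha_i$.}
Suppose first that $S$ also has a bottom step at $i$. Lemma~\ref{lem:axioms}(d) gives $S''\in\F$ with $S''+H=S+H$ and $h_J(m_{S''})<h_J(m)$. By induction $S''+Q_J$ and $S''+Q_K$ are saturated, and Lemma~\ref{lem:half} applies.

Now suppose that $S$ has no bottom step in $K$. By Lemma~\ref{lem:axioms}(c),
\begin{equation}\label{eq:bottom}
S\cap(0_S+Q_K)=\{0_S\}.
\end{equation}
For $\zeta\in Q_K$, let $H_\zeta=\{x\in Q_K:\,(x,\zeta)\le0\}$, so that $H=H_\eta$. If $k\in K$ and $(\alpha_k,\zeta)>0$, then $\alpha_k\in H_{s_k\zeta}$. By Lemma~\ref{lem:axioms}(e), for each $U\in\F$ there is then a $U'\in\F$ with
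\[s_k(U+H_\zeta)=s_kU+\N\alpha_k+H_{s_k\zeta}=U'+H_{s_k\zeta}.\]
Start from $(U,\zeta)=(S,\eta)$ and repeat this move as long as possible. The process stops when $\zeta$ is the antidominant element of $W_K\eta$. Since $\eta$ is dominant for $K$, this element is
\[w_K\eta=-(\rho_K-\rho_{J'}).\]
Here $w_K$ is the longest element of $W_K$, and $J'\subseteq K$ indexes the simple roots $-w_K\alpha_j$ with $j\in J$. Write $K=J'\cup\{i'\}$. We have found $w\in W_K$ and $U\in\F$ such that
\begin{equation}\label{eq:flip}
w\eta=-(\rho_K-\rho_{J'}),\qquad w(S+H)=U+H',\qquad H'=wH=Q_{J'}+\N\alpha_{i'}.
\end{equation}
The monoid $H'$ contains $\alpha_k$ for all $k\in K$. So Lemma~\ref{lem:axioms}(d) lets us remove top steps of $U$ in $K$ without changing $U+H'$. When none remain, Lemma~\ref{lem:axioms}(c) gives
\begin{equation}\label{eq:top}
U\cap(1_U+Q_K)=\{1_U\}.
\end{equation}

We claim that $h_{J'}(m_U)<h_J(m)$. As $W_K$ acts trivially on $Q/Q_K$, the sets $S$ and $U$ have the same image in $Q/Q_K$. In particular $0_U\equiv0_S$ and $1_U\equiv1_S$ modulo $Q_K$. The point $w1_S$ lies in $U+H'$, so by \eqref{eq:top} it lies in $1_U+H'$. The point $0_U$ lies in $wS+H'$, so by \eqref{eq:bottom} it lies in $w0_S+H'$. Adding these two statements gives $wm-m_U\in H'$.

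The function $h_{J'}$ is nonnegative on $H'$, and $w$ fixes $\rho_I-\rho_K$ by \eqref{eq:rho}. Therefore
\begin{align*}
h_{J'}(m_U)\le h_{J'}(wm)&=(wm,\rho_I-\rho_K)+(wm,\rho_K-\rho_{J'})\\
&=(m,\rho_I-\rho_K)-(m,\eta)\\
&=h_J(m)-2(m,\eta),
\end{align*}
and the claim follows from \eqref{eq:positive}.

Since $|J'|=|J|$, the induction shows that $U+Q_{J'}$ and $U+Q_K$ are saturated. By Lemma~\ref{lem:half} so is $U+H'$, and by \eqref{eq:flip} so is $S+H$.

\smallskip
\noindent\emph{Step 3: filling in the string.}
Use the top step at $i$ to choose $S'\in\F$ with $m_{S'}=m-\alpha_i$ and $S'\subseteq S\subseteq S'+\{0,\alpha_i\}$. By induction and Lemma~\ref{lem:half}, the sets $S'+Q_J$ and
\[S'+Q_J+\N\alpha_i=S+Q_J+\N\alpha_i\]
are saturated. Let $d\in Q\cap\Conv(S+Q_J)$. Then $d-a\alpha_i\in S'+Q_J$ for some $a\in\N$. By Step 2, $d+b\alpha_i\in S+Q_J$ for some $b\in\N$.

If $b=0$, we are done. If $b\ge1$, then one of $d+b\alpha_i$ and $d+(b-1)\alpha_i$ lies in $S'+Q_J$. So $d$ lies on a segment with both ends in the saturated set $S'+Q_J$, and hence $d\in S'+Q_J\subseteq S+Q_J$.
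\end{proof}

\section{Newton Polytopes of Dual Characters in All Finite Types}\label{sec:main}

It remains to realize the support of $\chi_D$ by a module. In simply-laced types, the link between Demazure modules and submodules of preprojective modules is due to Savage and Tingley \cite{ST}. We need it only at the level of weights, where it has a short proof in every type.

Let $\lambda$ be dominant. A \newword{$\lambda$-framing} of a module $M$ consists of $i$-spaces $F_i$ of rank $\langle\lambda,\alpha_i^\vee\rangle$ and maps $\phi_i:M_i\to F_i$, such that $(\out_i,\phi_i):M_i\to\widetilde M_i\oplus F_i$ is injective for every $i$.

\begin{lemma}\label{lem:framed}
If $M$ is a $\lambda$-framed module and $i\in I$, then there is a $\lambda$-framed module $M'$ with $\lambda-S(M')=\D_i(\lambda-S(M))$.
\end{lemma}

\begin{proof}
Let $M_i'=\ker(\inn_i)\oplus F_i$, and let $\out_i'$ and $\phi_i'$ be the two projections. The map $\iota=(\out_i,\phi_i)$ embeds $M_i$ in $M_i'$. Set $\inn_i'=\iota\circ\inn_i$. Then \eqref{eq:modify} holds, so we get a module $M'$ containing $M$. It is $\lambda$-framed because $\iota$ is injective.

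Fix an admissible family. Its smallest extension $N^-$ in $M'$ has $N_i^-=\iota\,\inn_i(\widetilde N)$, so $N^-\subseteq M$. Its largest extension $N^+$ has $N_i^+=(\widetilde N\cap\ker\inn_i)\oplus F_i$. Thus
\[\rk N_i^-+\rk N_i^+=\rk\widetilde N+\langle\lambda,\alpha_i^\vee\rangle.\]
By \eqref{eq:pairing}, this says that $\lambda-\dim N^+=s_i(\lambda-\dim N^-)$. All intermediate ranks occur. So $\lambda-S(M')$ is a union of unbroken $s_i$-symmetric strings whose tops lie in $\lambda-S(M)$. It also contains $\lambda-S(M)$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be a connected complex reductive group, and let $D=(\gamma_1,\ldots,\gamma_k)$ be a diagram for $G$. Then
\[\Newton(\chi_D)=\sum_{j=1}^kP_{\gamma_j}\]
is a generalized $\Phi$-permutahedron, and
\[\supp(\chi_D)=\Newton(\chi_D)\cap(\gamma_1+\cdots+\gamma_k+Q).\]
Moreover, $\supp(\chi_D)+Q_J$ is saturated for every $J\subseteq I$.
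\end{theorem}

\begin{proof}
Taking convex hulls in \eqref{eq:sumset} gives the first statement. Write $\gamma_j=w_j\lambda_j$ with $\lambda_j$ dominant. Start from the zero module, which has a $\lambda_j$-framing, and apply Lemma~\ref{lem:framed} along a reduced word for $w_j$. By \eqref{eq:dem}, this produces a module $M^{(j)}$ with $\wt(V_{\gamma_j})=\lambda_j-S(M^{(j)})$. By \eqref{eq:sumset} and \eqref{eq:directsum},
\[\supp(\chi_D)=\lambda_1+\cdots+\lambda_k-S\big(M^{(1)}\oplus\cdots\oplus M^{(k)}\big).\]
The remaining statements follow from Theorem~\ref{thm:submodules}.
\end{proof}

For $G=\mathrm{GL}_n$ and columns with entries in $\{0,1\}$, we recover the main theorem of \cite{FMS}. For $k=1$ we obtain the following.

\begin{corollary}\label{cor:BJK}
In every finite type, $\mu$ is a weight of the Demazure module $V_\gamma$ if and only if $\mu\in P_\gamma$ and $\mu-\gamma\in Q$.
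\end{corollary}

This proves the conjecture of \cite{BJK}. When $k=1$ and $\gamma_1$ is antidominant, the last statement of Theorem~\ref{thm:main} is the split case of a conjecture of Kottwitz and Rapoport, first proved in all types by Gashi \cite{Gashi}.

\begin{corollary}\label{cor:IDP}
Every point of $\gamma_1+\cdots+\gamma_k+Q$ in $P_{\gamma_1}+\cdots+P_{\gamma_k}$ has the form $\mu_1+\cdots+\mu_k$ with $\mu_j\in P_{\gamma_j}\cap(\gamma_j+Q)$. Consequently, the closure of a generic $T$-orbit in the Schubert variety $\overline{B[v_\gamma]}\subseteq\mathbb P(V_\gamma)$ is projectively normal.
\end{corollary}

\begin{proof}
The first statement combines Theorem~\ref{thm:main} with \eqref{eq:sumset}. A generic point of $Bv_\gamma$ has a nonzero component in every weight space of $V_\gamma$. So the homogeneous coordinate ring of its orbit closure is the algebra of the monoid generated by the pairs $(\mu,1)$ with $\mu\in\wt(V_\gamma)$. By the first statement, this monoid consists of all $(\mu,k)$ with $\mu\in kP_\gamma\cap(k\gamma+Q)$. It is therefore normal.
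\end{proof}

The same argument reaches two further families. A direct sum of a $\lambda$-framed and a $\lambda'$-framed module is $(\lambda+\lambda')$-framed. Hence every set $\D_{i_1}(\lambda_1+\D_{i_2}(\lambda_2+\cdots+\D_{i_r}\{\lambda_r\}))$ with all $\lambda_j$ dominant is saturated. These are the weight sets of the generalized Demazure modules of \cite{LLM}. Also, in types $ADE$ every Mirkovi\'c--Vilonen polytope is a translate of some $\Conv\,S(M)$ \cite{BKT}. So in these types the decomposition property of Corollary~\ref{cor:IDP} holds for arbitrary Mirkovi\'c--Vilonen polytopes.

\section{Two Strengthenings That Fail}\label{sec:false}

\subsection{Affine types}
Demazure modules for Kac--Moody algebras are finite-dimensional, and \eqref{eq:dem} still holds for them. Corollary~\ref{cor:BJK} does not.

\begin{proposition}\label{prop:affine}
In the untwisted affine type $C_4^{(1)}$, let $\lambda=\Lambda_0+\Lambda_2+\Lambda_4$, $u=s_1s_0s_1s_2s_3s_4s_3$ and $w=s_0s_2s_4\,u\,s_2$. Then $\wt(V_{w\lambda})$ is not saturated.
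\end{proposition}

\begin{proof}
Write $[a_0,\ldots,a_4]$ for $\lambda-\sum a_i\alpha_i$. The reflections $s_0,\ldots,s_4$ replace $a_0,\ldots,a_4$ respectively by
\[1+a_1-a_0,\quad 2a_0+a_2-a_1,\quad 1+a_1+a_3-a_2,\quad a_2+2a_4-a_3,\quad 1+a_3-a_4.\]
Applied to $\lambda$ from right to left, each letter of $w$ increases a coordinate, so the word is reduced.

For a linear functional $\theta$, let $X^\theta$ be the subset of $X$ on which $\theta$ is largest. Let $X$ be the weight set of a Demazure module. If $\theta(\alpha_i)=0$, then $(\D_iX)^\theta=\D_i(X^\theta)$. If $\theta(\alpha_i)<0$, then $(\D_iX)^\theta=s_i(X^{s_i\theta})$, because the strings of $\D_iX$ are symmetric and have their tops in $X$.

Let $\theta$ take the values $(0,-1,0,1,0)$ on $\alpha_0,\ldots,\alpha_4$. Apply the letters of $u$ to $\theta$ from left to right. The values become in turn
\begin{gather*}
(-2,1,-1,1,0),\quad(2,-1,-1,1,0),\quad(0,1,-2,1,0),\quad(0,-1,2,-1,0),\\
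(0,-1,1,1,-2),\quad(0,-1,1,-1,2),\quad(0,-1,0,1,0).
\end{gather*}
Each letter acts at a negative entry, so
\[\wt(V_{w\lambda})^\theta=\D_0\D_2\D_4\{u\lambda,\,us_2\lambda\}=\D_0\D_2\D_4\{[4,8,3,2,1],\,[5,10,4,4,2]\}.\]
Every point of this face has $a_1\in\{8,10\}$. The face contains $[5,8,4,2,2]$ and $[5,10,4,4,2]$, so their midpoint $[5,9,4,3,2]$ is not a weight.
\end{proof}

We do not determine which affine types retain saturation. In particular, type $A_n^{(1)}$ is left open here.

\subsection{Lorentzian polynomials and log-concavity}
From now on $G=\mathrm{GL}_n$, columns are subsets of $[n]$, and $\chi_D=\sum c_\mu x^\mu$. If the normalization $\sum c_\mu x^\mu/\mu!$ is Lorentzian, then each matrix $(c_{\nu+e_p+e_q})_{p,q}$ has at most one positive eigenvalue \cite{BH}. This implies $c_\mu^2\ge c_{\mu+e_p-e_q}c_{\mu-e_p+e_q}$. We first give a small diagram violating the eigenvalue condition, and then a large one violating the inequality.

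\begin{proposition}\label{prop:Lor}
For $D=(\{2\},\{3\},\{4\},\{2,3,4\},\{1,3,4\},\{1,2,4\})$, the normalization of $\chi_D$ is not Lorentzian.
\end{proposition}

\begin{proof}
We may take $n=4$. Let $Y^{-1}=(z_{pq})$, and put $u_j=y_{2j}/y_{1j}$ and $v_j=z_{j3}/z_{j4}$, so that $u_1=v_4=0$. The degree of $\chi_D$ in $x_1,x_2$ is $9$. It is attained exactly when the $1\times1$ minors use row $1$ or $2$, and the $3\times3$ minors omit row $3$ or $4$. By Cramer's rule, the coefficient $f(a,b)$ of $x_1^{6-a}x_2^{3+a}x_3^{3-b}x_4^b$ is the dimension of the span of the products of $a$ distinct elements of $\{u_2,u_3,u_4\}$ and $b$ distinct elements of $\{v_1,v_2,v_3\}$. Each of these triples is algebraically independent, so $f(3,3)=1$ and $f(2,3)=f(3,2)=3$.

The identity $YY^{-1}=1$ gives $\sum_jy_{1j}z_{j4}\,(1,u_j,v_j,u_jv_j)=0$. So the four vectors $(1,u_j,v_j,u_jv_j)$ have determinant zero, which reads
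\[u_2(u_3-u_4)(v_1-v_3)v_2=u_3(u_2-u_4)(v_1-v_2)v_3.\]
(This equality of cross ratios is von Staudt's theorem on a line and a tetrahedron.) Hence $f(2,2)\le8$. For $\nu=(3,5,0,2)$,
\[(c_{\nu+e_p+e_q})_{p,q}=\begin{pmatrix}0&A\\A^{\mathsf T}&*\end{pmatrix},\qquad A=\begin{pmatrix}f(2,2)&3\\3&1\end{pmatrix}.\]
Since $A$ is invertible, this form is nondegenerate and has an isotropic plane. It therefore has two positive eigenvalues.
\end{proof}

\begin{theorem}\label{thm:LC}
There are a diagram $D$, an exponent $\mu$ and indices $p\ne q$ such that $c_\mu^2<c_{\mu+e_p-e_q}\,c_{\mu-e_p+e_q}$.
\end{theorem}

\begin{proof}
\emph{Step 1: a face that is far from a product.}
Let $k$ be large, $r=3k$ and $t=r-4$, and let $m$ be a positive multiple of $t$. Let $E$ be the list of subsets of $[r]$ consisting of the complements of $k$ disjoint triples, the complements of $k$ distinct singletons, and $m$ copies of every singleton.

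Take an $r\times r$ matrix of indeterminates with rows $\xi_1,\ldots,\xi_4,\omega_1,\ldots,\omega_t$. Consider the span of all products of minors with column sets $E$. In its Hilbert series, record the row degrees by variables $x_1,\ldots,x_4,z_1,\ldots,z_t$, and let $F(x_1,\ldots,x_4)$ be the coefficient of $(z_1\cdots z_t)^{2k+rm/t}$. This monomial has the largest possible total degree in $z$. So in the products that contribute to $F$, each of the $2k$ large minors uses all the rows $\omega$, and each $1\times1$ minor is an entry of $\omega$.

Let $\K=\C(\omega)$ and $L=\K^r/\mathrm{Span}(\omega_1,\ldots,\omega_t)$. Regard the $\xi_a$ as generic vectors of the four-dimensional space $L$, and write $\xi_{abc}=\xi_a\wedge\xi_b\wedge\xi_c$. The large minors are $p_j(\xi_a)$ and $q_j(\xi_{abc})$ for $j\in[k]$. Here the linear forms $p_j$ on $L$ and $q_j$ on $\bigwedge^3L$ are given by wedging with the images of the omitted coordinate vectors. These images are generic, so any four $p_j$ are independent, as are any four $q_j$.

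The degree of $F$ in $x_1,x_2$ is $3k$. The coefficient of $x_1^{2k-a}x_2^{k+a}x_3^{k-b}x_4^b$ in $F$ is $f(a,b)=\dim_\C R_mU_{a,b}$. Here $R_m$ is the space of polynomials in $\omega$ of degree $m$ in each column and $rm/t$ in each row, and $U_{a,b}$ is spanned by the products
\[\prod_{j\in A}p_j(\xi_2)\prod_{j\notin A}p_j(\xi_1)\prod_{j\in A'}q_j(\xi_{124})\prod_{j\notin A'}q_j(\xi_{123}),\qquad |A|=a,\ |A'|=b.\]

Let $d(a,b)=\dim_\K\K U_{a,b}$. We claim that $f(a,b)/\dim R_m\to d(a,b)$ as $m\to\infty$. Choose products $g_1,\ldots,g_d$ forming a basis of $\K U_{a,b}$, and a nonzero $h\in\C[\omega]$ with $hU_{a,b}\subseteq\sum\C[\omega]g_l$. All elements of $U_{a,b}$ have the same row and column degrees. So, after passing to a multihomogeneous component and multiplying by a monomial, we may assume that $h\in R_{m_0}$ and $hU_{a,b}\subseteq\sum R_{m_0}g_l$ for some $m_0$. Then
\[d\cdot\dim R_m\le f(a,b)\le d\cdot\dim R_{m+m_0}.\]
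The claim follows because $\dim R_m$ is a polynomial in $m/t$, namely the Ehrhart polynomial of a transportation polytope.

Clearly $d(0,0)=1$. Next, $d(3,0)=\binom k3$: after cancelling the common factors $q_j(\xi_{123})$, specializing $\xi_1$ to the common zero of the three $p_j$ with $j\in A$ kills every product except the one indexed by $A$. In the same way $d(0,3)=\binom k3$, since $(\xi_{123},\xi_{124})$ is a generic pair in $\bigwedge^3L$. Finally, the elements of $U_{3,3}$ are forms of degree $k-3$ in each of $\xi_1,\xi_{123}$ and of degree $3$ in each of $\xi_2,\xi_{124}$. Since $\xi_1\wedge\xi_{123}=0$,
\[d(3,3)\le\binom63^2\left(\binom k3^2-\binom{k-1}3^2\right)=O(k^5).\]
We can therefore fix $k$, and then $m$, so that $f(3,0)f(0,3)>4^9f(0,0)f(3,3)$. By telescoping, there are $a,b\in\{1,2,3\}$ with
\begin{equation}\label{eq:four}
f(a-1,b)\,f(a,b-1)>4f(a,b)\,f(a-1,b-1)>0.
\end{equation}

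\smallskip
\noindent\emph{Step 2: a sequence that is not log-concave.}
For a large integer $N$, put $K=Nf(a,b)$ and $K'=Nf(a-1,b-1)$. Let $C_s$ be the coefficient of $x_1^{K+2k-s}x_2^{K'+k+s-1}x_3^{k-b+1}x_4^b$ in
\begin{equation}\label{eq:product}
(x_1+x_4)^K(x_2+x_3)^{K'}F.
\end{equation}
The degree of this monomial in $x_1,x_2$ is one less than the maximum, so
\[C_s=K'f(s,b)+Kf(s-1,b-1)+\epsilon_s,\]
where $\epsilon_s\ge0$ is a coefficient of $F$ that does not depend on $N$. Thus
\[C_a=2Nf(a,b)f(a-1,b-1)+\epsilon_a,\qquad C_{a-1}C_{a+1}\ge KK'f(a-1,b)f(a,b-1).\]
By \eqref{eq:four}, $C_a^2<C_{a-1}C_{a+1}$ once $N$ is large.

\smallskip
\noindent\emph{Step 3: realization by a diagram.}
Write $X_1,X_2,\ldots$ for the variables of the dual character, and put $\ell=K+1$ and $\ell'=\ell+K'+1$. Let $D'$ have the columns $\{j\}$ for $2\le j\le\ell$ and $[\ell]\cup\{j\}$ for $\ell+2\le j\le\ell'$. The nonzero minors involved are monomials, and different choices of minors have different products. Hence
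\[\chi_{D'}=(X_1\cdots X_\ell)^{K'}\prod_{j=2}^{\ell}(X_1+\cdots+X_j)\prod_{j=\ell+2}^{\ell'}(X_{\ell+1}+\cdots+X_j).\]
Obtain $D$ from $D'$ by appending the sets in $E$, with all entries increased by $\ell'+t$. The two parts of $D$ use disjoint columns of $Y$, so $\chi_D$ is the product of their dual characters.

Rename $(X_1,X_2,X_{\ell+1},X_{\ell+2})$ as $(x_1,x_4,x_2,x_3)$, and $X_{\ell'+j}$ as $z_j$ for $j\in[t]$. Divide $\chi_D$ by $(X_1\cdots X_\ell)^{K'}$, set all variables that were not renamed to zero, and take the coefficient of $(z_1\cdots z_t)^{2k+rm/t}$. The result is \eqref{eq:product}. So $C_{a-1},C_a,C_{a+1}$ are consecutive coefficients of $\chi_D$ along a root direction.
\end{proof}

Proposition~\ref{prop:Lor} and Theorem~\ref{thm:LC} each answer the question of \cite{HMMS} in the negative.

\begin{thebibliography}{99}

\bibitem{ACEP} F.~Ardila, F.~Castillo, C.~Eur and A.~Postnikov, \emph{Coxeter submodular functions and deformations of Coxeter permutahedra}, Adv. Math. 365 (2020).

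\bibitem{BK} P.~Baumann and J.~Kamnitzer, \emph{Preprojective algebras and MV polytopes}, Represent. Theory 16 (2012).

\bibitem{BKT} P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. IH\'ES 120 (2014).

\bibitem{BJK} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Weight polytopes and saturation of Demazure characters}, arXiv:2202.05405.

\bibitem{BJK2} M.~Besson, S.~Jeralds and J.~Kiers, \emph{Reduction rules for Demazure modules}, arXiv:2602.13966.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. 192 (2020), 821--891.

\bibitem{CCMM} F.~Castillo, Y.~Cid-Ruiz, F.~Mohammadi and J.~Monta\~no, \emph{Double Schubert polynomials do have saturated Newton polytopes}, Forum Math. Sigma 11 (2023).

\bibitem{CR} Y.~Cid-Ruiz, \emph{On the support of double Grothendieck polynomials}, arXiv:2609.30675.

\bibitem{Fei} J.~Fei, \emph{Combinatorics of $F$-polynomials}, Int. Math. Res. Not. (2023), 7578--7615.

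\bibitem{FMS} A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Schubert polynomials as integer point transforms of generalized permutahedra}, Adv. Math. 332 (2018), 465--475.

\bibitem{Gashi} Q.~R.~Gashi, \emph{On a conjecture of Kottwitz and Rapoport}, arXiv:0805.4575.

\bibitem{HMMS} J.~Huh, J.~P.~Matherne, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math. Soc. 375 (2022), 4411--4427.

\bibitem{Kumar} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

\bibitem{LLM} V.~Lakshmibai, P.~Littelmann and P.~Magyar, \emph{Standard monomial theory for Bott--Samelson varieties}, Compositio Math. 130 (2002).

\bibitem{Lusztig} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{Magyar} P.~Magyar, \emph{Schubert polynomials and Bott--Samelson varieties}, Comment. Math. Helv. 73 (1998).

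\bibitem{MTY} C.~Monical, N.~Tokcan and A.~Yong, \emph{Newton polytopes in algebraic combinatorics}, Selecta Math. 25 (2019).

\bibitem{NS} S.~Naito and D.~Sagaki, \emph{Mirkovi\'c--Vilonen polytopes lying in a Demazure crystal and an opposite Demazure crystal}, Adv. Math. 221 (2009).

\bibitem{NW} K.-H.~Nguyen-Dang and Z.~Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

\bibitem{PLS} S.~C.~Y.~Peng, Z.~Lin and S.~C.~C.~Sun, \emph{Upper bounds of dual flagged Weyl characters}, Adv. in Appl. Math. (2024).

\bibitem{ST} A.~Savage and P.~Tingley, \emph{Quiver Grassmannians, quiver varieties and the preprojective algebra}, Pacific J. Math. 251 (2011).

\bibitem{Ye} J.~Y.~Ye, \emph{Partitions of canonical bases}, arXiv:2608.24028.

\end{thebibliography}

\end{document}
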